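\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hertz potentials on Kerr spacetime]{Completeness and incompleteness of Hertz potentials on Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the representation of linear fields on Kerr spacetime by Hertz potentials. We prove that for $|a|\le M$, every smooth solution of the linearized vacuum Einstein equations on the exterior is generated by a smooth Hertz potential, up to gauge and a variation of the Kerr parameters. No decay, boundary condition or mode expansion is assumed. In the Schwarzschild case we settle a conjecture of Prabhu and Wald. The potential always exists, but it can be chosen smooth at the bifurcation sphere if and only if one Taylor coefficient of each Regge--Wheeler function vanishes there, so the conjecture fails in its stated form. We also show that completeness is false for the Maxwell equations when $a\ne0$: a generic smooth Maxwell field has no Debye potential on any open set.
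\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Introduction}
The \emph{metric reconstruction} procedure of Chrzanowski, Cohen and Kegeles \cite{Chr,KC,W2} associates to each solution $\Phi$ of the spin $-2$ Teukolsky equation, called a \emph{Hertz potential}, a real solution $h_\Phi$ of the linearized Einstein equations on Kerr spacetime. It underlies much of black hole perturbation theory, where one usually takes for granted that every vacuum perturbation has the form
\begin{equation}\label{eq:main}
h=h_\Phi+\dot g+\Lie_\xi g .
\end{equation}
Here $\dot g$ is a variation of the Kerr parameters and $\Lie_\xi g$ is a gauge term.

In this paper we prove \eqref{eq:main} for \emph{all} smooth vacuum perturbations of the exterior, in the whole range $|a|\le M$ (Thm.~\ref{thm:main}). We then show that the result is sharp in two directions. The potential need not extend smoothly to the bifurcation sphere, and the analogous statement for the Maxwell field is false on every rotating Kerr black hole.

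\subsection*{Relation to earlier results}
For separated modes, the equations relating $\Phi$ to the Weyl scalars of $h$ can be inverted explicitly, see \cite{W2,Ori,BGL}. This does not decide the question for general solutions, since a smooth solution need not have a Fourier transform in time, and the inverted mode sum need not converge. An identity of Aksteiner, Andersson and B\"ackdahl \cite{AAB} holds for all solutions, but it represents the time derivative of $h$ and uses two potentials.

Prabhu and Wald \cite[Sec.~3.2]{PW} conjectured \eqref{eq:main} for arbitrary smooth perturbations of Schwarzschild spacetime, and gave an argument for a weaker density statement. Green, Hollands and Zimmerman \cite{GHZ} proved the decomposition for perturbations which vanish near the past horizon. The most general result known to us is due to Hollands and Toomani \cite[Cor.~3.3.1]{HT}, who assume Bondi-like decay at null infinity or a no-outgoing-radiation condition at the past horizon. For vacuum perturbations, Thm.~\ref{thm:main} removes all such hypotheses. It also applies to any shell $r_1<r<r_2$, whether or not $h$ extends beyond it.

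\subsection*{Overview of the argument}
Finding $\Phi$ requires four integrations along the outgoing principal null geodesics. The constants of integration are functions on the space $C=\rr\times S^2$ of these geodesics, and the Teukolsky equation becomes a $4\times4$ system for them. Its determinant is the Teukolsky--Starobinsky operator
\[
P=\eth'^4\eth^4-144M^2\p_u^2 .
\]
If $a\ne0$, the vector field underlying $\eth$ is of Lewy type \cite{Lewy}, and $\eth$ is not locally solvable. The main point is that $P$ is nevertheless surjective on all smooth sections, thanks to the lower order term containing $M$. We prove this by duality with compactly supported distributions, following the method of Malgrange \cite{Mal}.

\subsection*{The bifurcation sphere}
The conjecture in \cite{PW} also asks that $\Phi$ be smooth at the bifurcation sphere. In Thm.~\ref{thm:bif} we show that this is possible if and only if, for every harmonic of degree $\ell\ge2$, the Regge--Wheeler function $Q$ of $h$ satisfies there
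\[
\p_U^{N_\ell}Q=0,\qquad N_\ell=\tfrac13(\ell-1)\ell(\ell+1)(\ell+2),
\]
where $U$ is the Kruskal coordinate along the past horizon. The obstruction is a resonance at the algebraically special frequencies, whose exceptional role for single modes was studied in \cite{W1,Cha2,MvdB}.

\subsection*{The Maxwell field}
In the electromagnetic case there is no term containing $M$, and Lewy's phenomenon survives. We prove in Thm.~\ref{thm:maxwell} that for $a\neq0$ the Debye potentials of \cite{CK} miss a residual set of smooth Maxwell fields, even locally and even if distributional potentials are allowed. The proof applies H\"ormander's method for non-solvability \cite{H2} to Robinson's null fields \cite{Rob}. A connection between Robinson's theorem and Lewy's operator was pointed out by Tafel \cite{Taf}.

\subsection{Outlook}
Unlike \cite{GHZ,HT}, we do not treat sources, and we give no asymptotics of $\Phi$ at null infinity. Regularity at the bifurcation sphere is decided here only for $a=0$. The rotating case should depend on the complex frequencies at which $P$ fails to be invertible.

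\subsection{Plan of the paper}
Sect.~\ref{sec:prelim} fixes the notation and recalls the classical identities that we use. In Subsect.~\ref{ss:wald} we derive a global form of Wald's uniqueness theorem which needs no decay.

Sect.~\ref{sec:main} contains the proof of \eqref{eq:main}. The surjectivity of $P$ is shown in Subsect.~\ref{ss:solv} and applied in Subsects.~\ref{ss:radial} and~\ref{ss:decomp}.

Sect.~\ref{sec:obs} is devoted to the two obstructions, at the bifurcation sphere in Subsect.~\ref{ss:bif} and for the Maxwell field in Subsect.~\ref{ss:max}.

\section{The Teukolsky formalism}\label{sec:prelim}

\subsection{Notations --- Kerr spacetime}
Let $g$ be the Kerr metric with $M>0$ and $|a|\le M$, in signature $(+,-,-,-)$. We set
\[
\Delta=r^2-2Mr+a^2,\quad \zeta=r-ia\cos\theta,\quad \Sigma=|\zeta|^2,\quad r_+=M+\sqrt{M^2-a^2}.
\]
The Boyer--Lindquist coordinates are $(t,r,\theta,\phi)$. We mostly use the outgoing coordinates $(u,r,\theta,\varphi)$, where $du=dt-(r^2+a^2)\Delta^{-1}dr$ and $d\varphi=d\phi-a\Delta^{-1}dr$. With $T=\p_u$, the Kinnersley tetrad is
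\[
l=\p_r,\quad n=\frac{(r^2+a^2)T+a\p_\varphi-\frac12\Delta\p_r}{\Sigma},\quad
m=\frac{\p_\theta+ia\sin\theta\,T+\frac{i}{\sin\theta}\p_\varphi}{\sqrt2\,\bar\zeta}.
\]
We fix an interval $I\subset[r_+,\infty)$ with non-empty interior and put
\[
C=\rr_u\times S^2,\qquad \cM=I\times C .
\]
Smoothness is understood up to those endpoints which belong to $I$. Thus $I=(r_+,\infty)$ gives the exterior, and $I=[r_+,\infty)$ the exterior together with the past horizon.

We denote by $\Sol$ the space of real smooth solutions of the linearized vacuum Einstein equations on $\cM$. A solution is \emph{pure gauge} if it equals $\Lie_\xi g$ for a smooth vector field $\xi$ on $\cM$.

Let $\cG\subset\Sol$ be spanned by $\p_Mg$ and $\p_ag$, computed in outgoing coordinates, and if $a=0$ also by the rotations of $\p_a g$. Its elements are invariant under $T$. They are distinguished by their linearized mass and angular momentum, so only $0\in\cG$ is pure gauge.

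\subsection{Notations --- operators}
On sections of spin weight $s$, the raising and lowering operators are
\begin{align*}
\eth&=\p_\theta+ia\sin\theta\,T+\tfrac{i}{\sin\theta}\p_\varphi-s\cot\theta,\\
\eth'&=\p_\theta-ia\sin\theta\,T-\tfrac{i}{\sin\theta}\p_\varphi+s\cot\theta .
\end{align*}
They have analytic coefficients as operators between the spin-weighted line bundles over $C$. One has $\overline{\eth f}=\eth'\bar f$, and $\eth^*=-\eth'$ for the measure $du\,d\Omega$.

Put $\kappa=a^2T+a\p_\varphi$. In outgoing coordinates, the Teukolsky operator \cite{Teu} of spin $s$ is $O_s=R_s+S_s$, where
\begin{align*}
R_s&=\Delta\p_r^2+\big((s+1)\Delta'-2r^2T-2\kappa\big)\p_r-(4s+2)rT,\\
S_s&=\eth'\eth-(4s+2)ia\cos\theta\,T .
\end{align*}
Complex conjugation turns $S_s$ into $S_{-s}+2s$.

We write $\Gamma(C)$ and $\Gamma(\cM)$ for the smooth sections of spin weight $-2$. On these spaces we consider
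\[
S=S_{-2},\qquad O=R_{-2}+S,\qquad \widetilde O=R_2+S+4,
\]
so that $\widetilde O$ is the complex conjugate of $O_2$. We also set
\[
Jf=\eth'^4\bar f,\qquad A_\pm=J\pm12MT,\qquad P=\eth'^4\eth^4-144M^2T^2 .
\]
Note that $J$ and $A_\pm$ are only $\rr$-linear.

Let $J_0$ be the operator $J$ for $a=0$. It acts on each sphere separately and is symmetric for $\langle f,f'\rangle=\Re\int\bar ff'\,d\Omega$. If $Y$ is a real spherical harmonic of degree $\ell\ge2$, then for $a=0$
\begin{equation}\label{eq:J0}
J_0(\eth'^2Y)=3N_\ell\,\eth'^2Y,\qquad J_0(i\eth'^2Y)=-3N_\ell\,i\eth'^2Y,
\end{equation}
where $N_\ell=\frac13(\ell-1)\ell(\ell+1)(\ell+2)\ge8$ is an integer. These eigenvectors yield an orthogonal basis. In particular $J_0$ is invertible on $\Gamma(C)$ and on $\Gamma(\cM)$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $J$ commutes with $\p_r$, $T$, $\p_\varphi$, $S$ and $O$, and $A_+A_-=A_-A_+=P$.
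\item $\p_r^4O=\widetilde O\p_r^4$.
\item $\eth'^4\eth^4=\big(S(S-2)+12T\kappa\big)^2+16T\kappa S^2+96a^2T^2S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): On spin weight $s$ we have $[\eth',\eth]=2s+4ia\cos\theta\,T$. Moreover $\eth\cos\theta=-\sin\theta$ and $\eth\sin\theta=0$, where $\sin\theta$ has spin weight $1$. Hence on spin weight $-2$,
\begin{align*}
\eth^4\,\eth'\eth&=(\eth'\eth-4-16ia\cos\theta\,T)\eth^4+24ia\sin\theta\,T\eth^3,\\
\eth^4\circ\cos\theta&=\cos\theta\,\eth^4-4\sin\theta\,\eth^3 .
\end{align*}
It follows that $\eth^4S=(S_2-4)\eth^4$, and conjugation gives $JS=SJ$. The remaining claims are immediate, since $R_{-2}$ has real coefficients and $J^2=\eth'^4\eth^4$.

(2): The Leibniz rule gives $\p_r^4R_{-2}=(R_2+4)\p_r^4$.

(3): This is the classical angular Teukolsky--Starobinsky identity, see \cite{TP}, \cite[\S81]{Cha} or \cite[Sec.~2.4--2.5]{BGL}. It says that on a spheroidal mode with $T=-i\omega$, $\p_\varphi=i\mathsf m$ and $S=-\lambda$, the operator $\eth'^4\eth^4$ is multiplication by
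\[
\lambda^2(\lambda+2)^2+40a\omega(\mathsf m-a\omega)\lambda^2+48a\omega(\mathsf m+a\omega)\lambda+144a^2\omega^2(\mathsf m-a\omega)^2 .
\]
This is the value of the right hand side of (3). Both sides are differential operators commuting with $T$, and for each real $\omega$ the spheroidal harmonics form a basis, so the operators agree.
\end{proof}

\subsection{Weyl scalars and Hertz potentials}
Let $\psi_0$ and $\psi_4$ be the extreme linearized Weyl scalars of $h\in\Sol$. We work with
\[
\Upsilon(h)=4\bar\psi_0\in\Gamma(\cM),\qquad \Psi(h)=16\zeta^4\psi_4\in\Gamma(\cM).
\]
Both vanish on pure gauge solutions and on $\cG$. For $\Phi\in\Ker O$, let $h_\Phi$ be the reconstructed metric in ingoing radiation gauge, normalized as in \cite[(1.18)]{BGL}. The map $\Phi\mapsto h_\Phi$ is an $\rr$-linear differential operator of order two which commutes with $T$. We shall only need the following known facts.

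\begin{proposition}\label{prop:known}
Let $h\in\Sol$ and let $\Phi\in\Gamma(\cM)$ satisfy $O\Phi=0$. Then:
\begin{enumerate}
\item $O\Psi(h)=0$ and $\widetilde O\Upsilon(h)=0$;
\item $\p_r^4\Psi(h)=A_-\Upsilon(h)$ and $A_+\Psi(h)=16\Delta^2(\Sigma\Delta^{-1}n)^4\Delta^2\Upsilon(h)$;
\item $h_\Phi\in\Sol$, $\Upsilon(h_\Phi)=\p_r^4\Phi$ and $\Psi(h_\Phi)=A_-\Phi$.
\end{enumerate}
\end{proposition}

Statement (1) is due to Teukolsky \cite{Teu}. The identities (2) are the Teukolsky--Starobinsky identities. They hold for every vacuum perturbation by \cite{AAB}, see also \cite[Lemma~3.21]{MZ}, and are written in our conventions in \cite[(1.25)]{BGL}. For (3) see \cite{Chr,KC,W2} and \cite[(1.22)]{BGL}. All these identities are local, and they extend to $r=r_+$ by continuity.

\subsection{Perturbations with vanishing Weyl scalars}\label{ss:wald}
Wald \cite{W1} determined the solutions with $\psi_0=\psi_4=0$. We need a global version of his result in which the unwanted solutions are excluded by smoothness alone.

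Recall that the equation $\Lie_\xi g=k$ implies a linear ordinary differential equation for $(\xi,\nabla\xi)$ along any curve, with a source term built from $k$ and $\nabla k$. We call it the \emph{transport equation}.

\begin{lemma}\label{lem:killing}
Let $D$ be a small coordinate ball centered on the symmetry axis, and let $D'$ be the complement of the axis in $D$. Suppose $k$ is smooth on $D$ and $k=\Lie_\xi g$ on the universal cover of $D'$. Then $\xi$ is single-valued and extends smoothly to $D$.
\end{lemma}

\begin{proof}
Starting from a branch of $\xi$ at a point $q\in D'$, solve the transport equation along the straight segments issuing from $q$. This gives a smooth vector field $\tilde\xi$ on $D$. It agrees with a branch of $\xi$ on the dense open set of points reached without meeting the axis, so $\Lie_{\tilde\xi}g=k$ on $D$. On the cover of $D'$, the Killing field $\xi-\tilde\xi$ vanishes on an open set, hence everywhere.
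\end{proof}

\begin{proposition}\label{prop:wald}
If $h\in\Sol$ and $\Upsilon(h)=\Psi(h)=0$, then $h-\dot g$ is pure gauge for some $\dot g\in\cG$.
\end{proposition}

\begin{proof}
We may assume that $I$ is open, because the gauge vector extends to the endpoints by the transport equation along $\p_r$.

\emph{The case $a\ne0$.} Consider the Kerr--NUT metric and the rotating C-metric \cite{GP},
\begin{align*}
g_\nu={}&\frac{\Delta-\nu^2}{\Sigma_\nu}\big(dt-(a\sin^2\theta+4\nu\sin^2\tfrac\theta2)d\phi\big)^2-\Sigma_\nu\Big(\frac{dr^2}{\Delta-\nu^2}+d\theta^2\Big)\\
&-\frac{\sin^2\theta}{\Sigma_\nu}\big(a\,dt-(r^2+(a+\nu)^2)d\phi\big)^2,\\
g^\alpha={}&(1-\alpha r\cos\theta)^{-2}\Big[\frac{\Delta_\alpha}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2-\Sigma\Big(\frac{dr^2}{\Delta_\alpha}+\frac{d\theta^2}{\Pi}\Big)\\
&-\frac{\Pi\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big],
\end{align*}
where
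\begin{gather*}
\Sigma_\nu=r^2+(\nu+a\cos\theta)^2,\qquad \Delta_\alpha=(1-\alpha^2r^2)\Delta,\\
\Pi=1-2\alpha M\cos\theta+\alpha^2a^2\cos^2\theta .
\end{gather*}
By \cite{W1}, see also \cite[Prop.~6.5 and Lemma~6.6]{AHW}, locally away from the axis we have
\begin{equation}\label{eq:PD}
h=\dot g+k+\Lie_\xi g,\qquad \dot g\in\cG,\quad k=\dot\nu\,\p_\nu g_\nu|_{\nu=0}+\dot\alpha\,\p_\alpha g^\alpha|_{\alpha=0}.
\end{equation}
The four variations are independent modulo gauge on every open set \cite{AB}, so $\dot g$, $\dot\nu$ and $\dot\alpha$ do not depend on the neighborhood. All local Killing fields are combinations of $\p_t$ and $\p_\phi$. Hence \eqref{eq:PD} holds with a single $\xi$ on the universal cover of the complement of the axis.

The metric $g_\nu$ is smooth at $\theta=0$, and it becomes smooth at $\theta=\pi$ after the substitution $t\mapsto t+4\nu\phi$. The metric $g^\alpha$ becomes smooth at either half-axis after the substitution $\phi\mapsto\phi/\Pi$, with $\Pi$ evaluated there. Therefore $k+\Lie_{\phi Z_\pm}g$ extends smoothly to $\theta=0$ for the upper sign and to $\theta=\pi$ for the lower sign, where
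\[
Z_+=2M\dot\alpha\,\p_\phi,\qquad Z_-=-2M\dot\alpha\,\p_\phi+4\dot\nu\,\p_t .
\]
By Lemma~\ref{lem:killing}, both $\xi-\phi Z_+$ and $\xi-\phi Z_-$ are single-valued. Thus $Z_+=Z_-$, that is, $\dot\nu=\dot\alpha=0$. The same lemma shows that $\xi$ is smooth on $\cM$.

\emph{The case $a=0$.} We use the standard harmonic decomposition \cite{Zer,MP}. The part of $h$ with $\ell\le1$ lies in $\cG$ modulo gauge. The rest can be put in Regge--Wheeler gauge by a smooth gauge vector, obtained by inverting elliptic operators on the spheres. The component along a real harmonic $Y$ of degree $\ell\ge2$ then reads
\begin{equation}\label{eq:RW}
Y\,p_{ij}dx^idx^j+r^2\mathsf K\,Y\,d\Omega^2+2\,\epsilon_{ij}\nabla^j(rQ)\,dx^i\,(\star dY).
\end{equation}
Here $i,j$ refer to the $(t,r)$-plane, $\star$ is the Hodge operator of $S^2$, and $p$ is trace-free. The gauge invariant function $Q=Q_Y$ solves the Regge--Wheeler equation
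\begin{equation}\label{eq:RWeq}
(\p_{r_*}^2-\p_t^2)Q=\Big(1-\frac{2M}r\Big)\Big(\frac{\ell(\ell+1)}{r^2}-\frac{6M}{r^3}\Big)Q ,
\end{equation}
where $r_*=r+2M\log(r/2M-1)$. The linearized curvature of \eqref{eq:RW} satisfies
\begin{equation}\label{eq:psiRW}
r^2\psi_4=\big(c_1\,p_{ij}+i\,c_2\nabla_i\nabla_j(rQ)\big)n^in^j\,\eth'^2Y
\end{equation}
with real non-zero constants $c_1,c_2$. The same formula holds for $\psi_0$ with $l$ and $\eth$ in place of $n$ and $\eth'$.

Hence $\psi_0=\psi_4=0$ implies that $p=0$ and that $\nabla_i\nabla_j(rQ)$ is pure trace. For $p=0$ the field equations give $d\mathsf K=0$ and then $(\ell-1)(\ell+2)\mathsf K=0$. Next, $\epsilon^{ij}\nabla_j(rQ)$ is a Killing field of the $(t,r)$-plane, so it is a multiple of $\p_t$. Thus $Q=\beta+\beta'/r$ with constants $\beta,\beta'$, and \eqref{eq:RWeq} forces $\beta=\beta'=0$.
\end{proof}

\section{Completeness for linearized gravity}\label{sec:main}

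\subsection{Solvability on the space of rays}\label{ss:solv}
The operator $P$ is formally self-adjoint on $C$. We first invert it on test sections, and then control the supports of compactly supported solutions.

\begin{lemma}\label{lem:right}
For every compactly supported $f\in\Gamma(C)$ there exists $Gf\in\Gamma(C)$ with $PGf=f$.
\end{lemma}

\begin{proof}
The Fourier transform in $u$ turns $P$ into the family
\[
P(\omega)=(\eth_\omega^4)^*\eth_\omega^4+144M^2\omega^2,\qquad\omega\in\rr,
\]
of self-adjoint elliptic operators of order $8$ on $S^2$. Here $\eth_\omega$ is $\eth$ with $T$ replaced by $-i\omega$. We have $P(0)=J_0^2\ge24^2$ by \eqref{eq:J0}, and $P(\omega)^{-1}$ depends continuously on $\omega$ near $0$. Since also $P(\omega)\ge144M^2\omega^2$, there is $c>0$ such that $P(\omega)\ge c$ for all $\omega\in\rr$.

The coefficient of $\omega^j$ in $P(\omega)$ has order at most $8-j$. The elliptic estimate for $P(0)$ and interpolation therefore give
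\[
\|f\|_{H^{k+8}}\le C_k\big(\|P(\omega)f\|_{H^k}+\langle\omega\rangle^{k+8}\|f\|_{L^2}\big).
\]
Thus $P(\omega)^{-1}$ is polynomially bounded on every $H^k(S^2)$. The corresponding Fourier multiplier $G$ preserves $\bigcap_kH^k(C)$ and satisfies $PG=1$.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $v$ be a compactly supported distributional section on $C$. If $\supp Pv\subset\{|u|\le R\}$, then $\supp v\subset\{|u|\le R+1\}$.
\end{lemma}

\begin{proof}
If $a=0$, each harmonic coefficient of $v$ is compactly supported in $u$ and solves $(9N_\ell^2-144M^2\p_u^2)f=0$ for $|u|>R$. It therefore vanishes there.

Let $a\ne0$. The principal symbol of $P$ is
\[
\big(\eta_\theta^2+(a\sin\theta\,\eta_u+\eta_\varphi/\sin\theta)^2\big)^4,
\]
so the characteristic covectors are the multiples of $du-a\sin^2\theta\,d\varphi$. We use Holmgren's theorem \cite[Thm.~8.6.5]{H1} in the following form. If a function which is smooth near $q$ attains its maximum over $\supp v$ at $q$, and $Pv=0$ near $q$, then its differential at $q$ is characteristic or zero.

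Suppose that the maximum of $u+\sin\theta$ over $\supp v$ exceeds $R+1$, and let it be attained at $q$. Then $u(q)>R$. If $q$ is not a pole, the covector $du+\cos\theta\,d\theta$ is not characteristic, because $a\sin\theta\ne0$. If $q$ is a pole, then $q$ also maximizes the smooth function $u+\sin\theta\cos\varphi$ over $\supp v$. Its differential at $q$ is not a multiple of $du$, so it is not characteristic either. Both cases are impossible, and so $u\le R+1$ on $\supp v$. The same argument applies to $-u$.
\end{proof}

\begin{proposition}\label{prop:surj}
The map $P:\Gamma(C)\to\Gamma(C)$ is surjective.
\end{proposition}

\begin{proof}
A continuous linear map between Fr\'echet spaces is surjective iff its transpose is injective and has weakly closed range \cite[Thm.~37.2]{Tr}. As $\Gamma(C)$ is separable, the Krein--\v Smulian theorem allows us to test closedness on sequences. The transpose is identified with $P$ acting on compactly supported distributions $v$. For every test section $f$, Lemma~\ref{lem:right} gives
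\begin{equation}\label{eq:dual}
(f|v)=(PGf|v)=(Gf|Pv),
\end{equation}
which proves injectivity.

Suppose that $Pv_j\to w$ weakly in the dual of $\Gamma(C)$. Then the $Pv_j$ are supported in a fixed compact set, and by Lemma~\ref{lem:supp} so are the $v_j$. By \eqref{eq:dual}, $(f|v_j)$ converges for every test section $f$. Hence $v_j$ converges to a compactly supported distribution $v$, and $Pv=w$.
\end{proof}

\subsection{Radial inversion}\label{ss:radial}
We can now match one of the two Weyl scalars.

\begin{proposition}\label{prop:radial}
For every $\Upsilon\in\Gamma(\cM)$ with $\widetilde O\Upsilon=0$ there exists $\Phi\in\Gamma(\cM)$ such that $O\Phi=0$ and $\p_r^4\Phi=\Upsilon$.
\end{proposition}

\begin{proof}
Integrating four times in $r$, we find $\Phi'\in\Gamma(\cM)$ with $\p_r^4\Phi'=\Upsilon$. By Lemma~\ref{lem:alg} (2), $\p_r^4O\Phi'=0$. So $O\Phi'$ is a \emph{cubic}, by which we mean a polynomial of degree at most $3$ in $r$ with coefficients in $\Gamma(C)$. It suffices to show that $O$ maps the space of cubics onto itself, since we can then correct $\Phi'$ by a cubic.

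For $f\in\Gamma(C)$ we compute
\begin{multline*}
O(r^kf)=\Big((6-2k)T\,r^{k+1}+\big(S+k(k-3)\big)r^k\\
-2k\big((k-2)M+\kappa\big)r^{k-1}+k(k-1)a^2r^{k-2}\Big)f .
\end{multline*}
In the basis $1,r,r^2,r^3$, the operator $O$ thus acts on cubics by the matrix
\[
\mathsf O=\begin{pmatrix}
S&2(M-\kappa)&2a^2&0\\
6T&S-2&-4\kappa&6a^2\\
0&4T&S-2&-6(M+\kappa)\\
0&0&2T&S
\end{pmatrix},
\]
whose entries commute. Its leading principal minors are $d_1=S$ and
\begin{align*}
d_2&=S(S-2)+12T\kappa-12MT,\\
d_3&=(S-2)d_2+16T\kappa S+48a^2T^2,\\
d_4&=Sd_3+12T(M+\kappa)d_2+48a^2T^2S .
\end{align*}
Using Lemma~\ref{lem:alg} (3), we obtain
\begin{equation}\label{eq:det}
\det\mathsf O=\big(S(S-2)+12T\kappa\big)^2+16T\kappa S^2+96a^2T^2S-144M^2T^2=P .
\end{equation}
By Cramer's rule $\mathsf O\circ\operatorname{adj}(\mathsf O)=P\cdot\mathbf 1$, which is surjective on $\Gamma(C)^4$ by Prop.~\ref{prop:surj}.
\end{proof}

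\subsection{The decomposition}\label{ss:decomp}
To match the second Weyl scalar we have to integrate in time. This can be done canonically on the kernels of $A_\pm$.

\begin{lemma}\label{lem:T}
The operator $T$ is bijective on $\Ker A_+$ and on $\Ker A_-$, the kernels being taken in $\Gamma(\cM)$.
\end{lemma}

\begin{proof}
Write $A_\pm=J_0+TB_\pm$, where $B_\pm$ is an $\rr$-linear differential operator commuting with $T$. Let $A_\pm f=0$ and put $f'=-J_0^{-1}B_\pm f$. Then
\[
Tf'=-J_0^{-1}B_\pm Tf=f,\qquad A_\pm f'=-B_\pm f+B_\pm Tf'=0 .
\]
The first identity shows injectivity, and the two together show surjectivity.
\end{proof}

We set
\[
\cK=\{\Phi\in\Gamma(\cM):\ O\Phi=0,\ \ \p_r^4\Phi=0,\ \ A_-\Phi=0\}.
\]

\begin{theorem}\label{thm:main}
Let $M>0$ and $|a|\le M$. Every $h\in\Sol$ can be written as
\[
h=h_\Phi+\dot g+\Lie_\xi g,
\]
where $\Phi\in\Gamma(\cM)$ solves $O\Phi=0$, $\dot g\in\cG$, and $\xi$ is a smooth vector field on $\cM$. The term $\dot g$ is uniquely determined by $h$, and $\Phi$ is determined exactly up to adding an element of $\cK$.
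\end{theorem}

\begin{proof}
By Props.~\ref{prop:known} (1) and~\ref{prop:radial}, there is $\Phi'\in\Ker O$ with $\p_r^4\Phi'=\Upsilon(h)$. The solution $h'=h-h_{\Phi'}$ has $\Upsilon(h')=0$. By Prop.~\ref{prop:known}, $\Psi'=\Psi(h')$ satisfies
\[
O\Psi'=0,\qquad\p_r^4\Psi'=0,\qquad A_+\Psi'=0 .
\]
By Lemma~\ref{lem:T} there is $\Phi''\in\Ker A_+$ with $-24MT\Phi''=\Psi'$. The sections $O\Phi''$ and $\p_r^4\Phi''$ lie in $\Ker A_+$ by Lemma~\ref{lem:alg} (1), and they are annihilated by $T$. Hence they vanish. Moreover
\[
A_-\Phi''=(A_+-24MT)\Phi''=\Psi' .
\]
So for $\Phi=\Phi'+\Phi''$, both $\Upsilon$ and $\Psi$ vanish on $h-h_\Phi$. The decomposition now follows from Prop.~\ref{prop:wald}.

For uniqueness, suppose that $h_\Phi+\dot g$ is pure gauge. Then $\Phi\in\cK$ by Prop.~\ref{prop:known} (3). It remains to show that $h_\Phi$ is pure gauge for every $\Phi\in\cK$, as this also gives $\dot g=0$. Arguing as above with $A_-$ in place of $A_+$, we write $\Phi=T\Xi$ with $\Xi\in\cK$. By Prop.~\ref{prop:wald}, $h_\Xi=\dot g'+\Lie_{\xi'}g$ with $\dot g'\in\cG$. Applying $\Lie_T$ yields $h_\Phi=\Lie_{[T,\xi']}g$.
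\end{proof}

We call $\Phi$ as in Thm.~\ref{thm:main} a \emph{Hertz potential of $h$}.

\begin{remark}
By Prop.~\ref{prop:radial}, every smooth solution of the spin $+2$ Teukolsky equation on $\cM$ is the Weyl scalar $\psi_0$ of a real vacuum perturbation. The reflection $(t,\phi)\mapsto(-t,-\phi)$ gives the corresponding statements for $\psi_4$, for the outgoing radiation gauge and for the future horizon.
\end{remark}

\section{Obstructions to completeness}\label{sec:obs}

\subsection{The bifurcation sphere}\label{ss:bif}
In this subsection $a=0$ and $I=[2M,\infty)$. Let $U=-e^{-u/4M}$ and $V=e^{(t+r_*)/4M}$ be the Kruskal coordinates. We consider the closed exterior, the past horizon and the bifurcation sphere,
\[
\overline\cM=\{U\le0,\ V\ge0\},\qquad H=\{V=0\}\cap\overline\cM,\qquad B=\{U=V=0\}.
\]
Put $x=r-2M$ and $y=x/U$. Then $(U,y)\in(-\infty,0]^2$ are smooth coordinates on $\overline\cM/S^2$, and $\p_r=U^{-1}\p_y$. The frame $(Ul,U^{-1}n,m)$ is regular on $\overline\cM$. So if $h$ is smooth on $\overline\cM$, then
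\begin{equation}\label{eq:weights}
\Psi(h)\in U^2\,\Gamma(\overline\cM),\qquad\Upsilon(h)\in U^{-2}\,\Gamma(\overline\cM).
\end{equation}
Accordingly, a Hertz potential is called \emph{regular} if it belongs to $U^2\Gamma(\overline\cM)$, that is, if its component in this frame is smooth.

Let $E=U\p_U$, the derivative being taken at fixed $r$. Then $E=-4MT$ and
\[
A_-=J+3E .
\]

\begin{theorem}\label{thm:bif}
Let $h$ be a vacuum perturbation of Schwarzschild spacetime which is smooth on $\overline\cM$. The following are equivalent:
\begin{enumerate}
\item $h$ has a regular Hertz potential;
\item $h$ has a Hertz potential in $\Gamma(\overline\cM)$;
\item for every real spherical harmonic $Y$ of degree $\ell\ge2$, the derivative $\p_U^{N_\ell}(Q_Y|_H)$ vanishes at $B$.
\end{enumerate}
These conditions fail for some $h$ which is smooth on the whole Kruskal spacetime and has compactly supported Cauchy data.
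\end{theorem}

\begin{proof}
Let $(e_j)$ be an orthonormal basis formed by multiples of the eigenvectors in \eqref{eq:J0}, with $Je_j=\mu_je_j$. On $H$ the radius is constant and $U$ is an affine parameter. Thus if $e_j$ is a multiple of $i\eth'^2Y$, so that $\mu_j=-3N_\ell$, then \eqref{eq:psiRW} gives
\[
\langle e_j,\Psi(h)|_H\rangle=c\,U^2\p_U^2Q_Y,\qquad c\ne0 .
\]
Condition (3) therefore says that the Taylor coefficient of $U^{N_\ell}$ in $\langle e_j,\Psi(h)|_H\rangle$ vanishes whenever $\mu_j=-3N_\ell$.

(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3): The equation $A_-\Phi=\Psi(h)$ holds on $H$ by continuity. For $\mu_j=-3N_\ell$ it gives
\[
3(E-N_\ell)\langle e_j,\Phi|_H\rangle=\langle e_j,\Psi(h)|_H\rangle .
\]
The Taylor series of the left hand side contains no term $U^{N_\ell}$.

(3)$\Rightarrow$(1): Let $\Phi\in\Gamma(\cM)$ be a Hertz potential given by Thm.~\ref{thm:main}. We modify it by an element of $\cK$ in three steps.

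\emph{Step 1. There is $f_+\in\Gamma(C)$ such that $A_-f_+=0$ and $\Phi|_{r=2M}-f_+\in U^2\Gamma(H)$.}
Let $\chi(U)$ be a smooth cutoff with bounded support, equal to $1$ on $[-\delta,0]$, and put $b_j=\chi\langle e_j,\Psi(h)|_H\rangle$. The equation $(\mu_j+3E)\beta_j=b_j$ is solved for $U<0$ by
\[
\beta_j(U)=\begin{cases}
\ \ \,\frac13\int_0^1s^{N_\ell-1}b_j(sU)\,ds&\text{if }\mu_j=3N_\ell,\\[1mm]
-\frac13\int_1^\infty s^{-N_\ell-1}b_j(sU)\,ds&\text{if }\mu_j=-3N_\ell .
\end{cases}
\]

Each $\beta_j$ is smooth up to $U=0$. This is clear in the first case. In the second case, (3) allows us to solve the equation for the Taylor polynomial of $b_j$ of degree $N_\ell$ term by term. For the remainder $\tilde b$, a smooth solution is $\frac13\int_0^1s^{-N_\ell-1}\tilde b(sU)\,ds$. Any two solutions differ by a multiple of $U^{N_\ell}$, so all of them are smooth.

If $N_\ell>k$, then $\sup|\p_U^k\beta_j|\le\sup|\p_U^kb_j|$. Hence $\beta=\sum_j\beta_je_j$ belongs to $\Gamma(H)$. It vanishes to second order at $U=0$, because $\Psi(h)$ does and $\mu_j\ne0,-3$.

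For $-\delta<U<0$ we have $A_-(\Phi|_{r=2M}-\beta)=0$, so there
\[
\Phi|_{r=2M}-\beta=\sum_jc_j|U|^{-\mu_j/3}e_j,
\]
and the coefficients decrease rapidly in $j$ for each such $U$. The terms with $\mu_j>0$ decrease as $|U|$ grows. Their sum $f_+$ therefore converges in $C^\infty$ on all of $\{U<0\}$, and $A_-f_+=0$. The terms with $\mu_j<0$ are integer powers $U^{N_\ell}$. Their sum is smooth up to $U=0$ and is $O(U^8)$. This proves the claim.

\emph{Step 2. There is $\Xi\in\cK$ with $\Xi|_{r=2M}=f_+$.}
For $f\in\Gamma(\cM)$, let $f_k\in\Gamma(C)$ be the Taylor coefficient of $x^k$ at $x=0$, and let $f_{-1}=0$. Then
\begin{multline}\label{eq:rec}
(Of)_k=2M(k+1)(k-1+E)f_{k+1}\\
+\big(S+k(k-3)+(2k-3)E\big)f_k+\tfrac{k-4}{2M}Ef_{k-1}.
\end{multline}
On $\Ker A_-$ we have $k-1+E=k-1-J/3$, which is invertible for $k=0,1,2$ by \eqref{eq:J0}. Starting from $\Xi_0=f_+$, we can thus find $\Xi_1,\Xi_2,\Xi_3\in\Ker A_-$ such that $\Xi=\sum_{k\le3}\Xi_kx^k$ satisfies $O\Xi=wx^3$, with $w\in\Ker A_-$.

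In the basis $1,x,x^2,x^3$ the matrix of $O$ is tridiagonal by \eqref{eq:rec}, and its determinant is $P$ by \eqref{eq:det}. Cramer's rule gives
\[
0=P\Xi_0=-6(2M)^3(E-1)E(E+1)w .
\]
Hence $w=0$ and $\Xi\in\cK$.

\emph{Step 3.} Replace $\Phi$ by $\Phi-\Xi$, so that $\Phi_0\in U^2\Gamma(H)$. Write $\Psi=\Psi(h)$. By \eqref{eq:weights}, $\Psi_k\in U^{2-k}\Gamma(H)$. The equation $A_-\Phi=\Psi$ gives
\[
E\Phi_{k+1}=\tfrac13(\Psi_{k+1}-J\Phi_{k+1}).
\]
We insert this in the equation $(O\Phi)_k=0$ and invert $k-1-J/3$. By induction, $\Phi_k\in U^{2-k}\Gamma(H)$ for $k\le3$. Finally, Taylor's formula and $\p_r^4\Phi=\Upsilon(h)$ yield
\[
\Phi=\sum_{k\le3}U^k\Phi_k\,y^k+\frac{U^4}6\int_0^y(y-y')^3\,\Upsilon(h)(U,y')\,dy',
\]
which lies in $U^2\Gamma(\overline\cM)$ by \eqref{eq:weights}. This proves (1).

For the last assertion, note that \eqref{eq:RWeq} is a $1+1$ dimensional wave equation with smooth coefficients on the Kruskal plane. Let $\ell=2$, so that $N_\ell=8$, and solve the characteristic problem with $Q=U^8$ on $\{V=0\}$ and $Q=0$ on $\{U=0\}$. Cutting off the Cauchy data of $Q$ on $\{U+V=0\}$ away from $B$ does not change $Q$ near $B$. Then \eqref{eq:RW} with $p=0$ and $\mathsf K=0$ is a smooth vacuum perturbation which violates (3).
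\end{proof}

\begin{remark}
In \cite[Sec.~3]{PW}, the potential is required to be $\Delta$ times a smooth function in the Carter frame. This implies that its Kinnersley component belongs to $\Gamma(\overline\cM)$. Thm.~\ref{thm:bif} therefore disproves the conjecture as stated there, whereas Thm.~\ref{thm:main} proves it without the condition at $B$. A regular potential does exist for every polar perturbation, and for every perturbation vanishing near $B$.
\end{remark}

\subsection{Maxwell equation}\label{ss:max}
Now let $a\ne0$ and $I=(r_+,\infty)$. A \emph{Debye potential} is a section $\Phi$ of spin weight $-1$ with $O_{-1}\Phi=0$. It generates the real Maxwell field $F_\Phi=d(\mathcal A+\bar{\mathcal A})$, where \cite{CK,Chr,W2}
\[
\mathcal A=\zeta\Big(m^\flat\,\p_r-\frac{1}{\sqrt2\,\bar\zeta}\,l^\flat\,\eth\Big)\frac\Phi\zeta .
\]
The only property of $F_\Phi$ that we use is the standard formula
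\begin{equation}\label{eq:debye}
\bar\zeta^2F_\Phi(m,n)=-\tfrac12\eth^2\Phi .
\end{equation}

Let $\cF$ be the Fr\'echet space of real smooth Maxwell fields on $\cM$. We say that $F\in\cF$ \emph{has a Debye potential on} an open set $\mathcal U$ if there is a distributional Debye potential $\Phi$ on $\mathcal U$ such that $F-F_\Phi$ is a Coulomb field there. Coulomb fields, electric or magnetic, have vanishing $(m,n)$ component.

\begin{theorem}\label{thm:maxwell}
Let $0<|a|\le M$.
\begin{enumerate}
\item The fields which have a Debye potential on some non-empty open set form a meager subset of $\cF$.
\item For every non-empty open $\mathcal U\subset\cM$ there is $F\in\cF$ with compactly supported Cauchy data which has no Debye potential on $\mathcal U$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider a countable family of relatively compact open sets $\mathcal U$, disjoint from the axis and the equatorial plane, such that every non-empty open set contains the closure of one of them. Let $d\mu=dr\,du\,d\Omega$. For $k\in\mathbb N$, let $\cF_{\mathcal U,k}$ be the set of $F\in\cF$ such that
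\begin{equation}\label{eq:apriori}
\Big|\int\bar\zeta^2F(m,n)\,v\,d\mu\Big|\le k\,\|\eth v\|_{C^k}
\end{equation}
for all test sections $v$ of spin weight $-1$ supported in $\mathcal U$. By \eqref{eq:debye} and an integration by parts, a field with a Debye potential near $\overline{\mathcal U}$ belongs to $\cF_{\mathcal U,k}$ for some $k$.

The set $\cF_{\mathcal U,k}$ is closed, convex and symmetric. If it has an interior point, then it is a neighborhood of $0$, and there is a continuous seminorm $\mathsf p$ such that
\begin{equation}\label{eq:apriori2}
\Big|\int\bar\zeta^2F(m,n)\,v\,d\mu\Big|\le\mathsf p(F)\,\|\eth v\|_{C^k}
\end{equation}
for all $F$ and $v$. We shall contradict \eqref{eq:apriori2} with fields whose Cauchy data are supported in a fixed compact set. This proves (1). It also proves (2), by Baire's theorem applied to the closed subspace of such fields.

\emph{A peak function.} Let $\sigma=\log\tan(\theta/2)$. The functions
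\[
w_1=u+ia\cos\theta,\qquad w_2=\varphi-i\sigma
\]
are annihilated by $l$ and $m$. Fix $q\in\mathcal U$, with coordinates $(u_0,r_0,\theta_0,\varphi_0)$, and put
\[
z_j=w_j-w_j(q),\qquad L=z_1-a\sin^2\theta_0\,z_2 .
\]
Since $d\theta/d\sigma=\sin\theta$, we have
\[
\Im L=-a\sin^2\theta_0\cos\theta_0\,(\sigma-\sigma_0)^2+O(|\sigma-\sigma_0|^3),
\]
and the leading coefficient is not zero. For small $\varepsilon>0$ set
\[
W=-\operatorname{sgn}(a\cos\theta_0)\,L+i\varepsilon(z_1^2+z_2^2).
\]
Near $q$, the function $\Im W$ is then bounded above and below by positive multiples of
\[
(u-u_0)^2+(\theta-\theta_0)^2+(\varphi-\varphi_0)^2 .
\]
For $\lambda\ge1$ consider $f_\lambda=e^{i\lambda W}/\sin\theta$ as a local section of spin weight $-1$. It satisfies $\eth f_\lambda=0$.

\emph{The fields.} The $2$-form $\Omega_\lambda=e^{i\lambda W}dw_1\wedge dw_2$ is closed. It is a multiple of $l^\flat\wedge m^\flat$, which is an eigenvector of the Hodge operator, so it solves the Maxwell equations. One computes
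\[
\Omega_\lambda(m,n)=0,\qquad\Omega_\lambda(\bar m,n)=i\sqrt2\,f_\lambda/\zeta .
\]
Hence $F'_\lambda=\sqrt2\,\Im\Omega_\lambda$ is a real Maxwell field near $q$, and
\[
\bar\zeta^2F'_\lambda(m,n)=\bar\zeta\bar f_\lambda .
\]

To extend it, take a small ball around $q$ in the Cauchy surface $\{t=t(q)\}$. The pullbacks of $F'_\lambda$ and of its Hodge dual to this ball are closed. Write them as $d\alpha_\lambda$ and $d\alpha'_\lambda$ using the homotopy formula of the Poincar\'e lemma. Let $\chi_0$ be a cutoff in the ball, equal to $1$ near $q$, and let $F_\lambda\in\cF$ have Cauchy data $d(\chi_0\alpha_\lambda)$ and $d(\chi_0\alpha'_\lambda)$. By finite speed of propagation, $F_\lambda=F'_\lambda$ on a neighborhood of $q$ independent of $\lambda$. Since $\Im W\ge0$ on the ball and the Cauchy problem is well posed, $\mathsf p(F_\lambda)$ grows at most polynomially in $\lambda$.

\emph{The contradiction.} Let $v_\lambda=\chi_1(r)\chi_2(u,\theta,\varphi)f_\lambda$, where $\chi_1,\chi_2\ge0$ are cutoffs whose product equals $1$ near $q$ and has sufficiently small support. Then $\eth v_\lambda=\chi_1(\eth\chi_2)f_\lambda$ is supported where $\Im W\ge c>0$. The right hand side of \eqref{eq:apriori2} for $F_\lambda$ and $v_\lambda$ is therefore exponentially small in $\lambda$. On the other hand,
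\[
\Re\int\bar\zeta^2F_\lambda(m,n)\,v_\lambda\,d\mu=\int r\,\chi_1\chi_2\,|f_\lambda|^2\,d\mu\ge c'\lambda^{-3/2}
\]
for some $c'>0$. Letting $\lambda\to\infty$ contradicts \eqref{eq:apriori2}.
\end{proof}

\end{document}
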